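\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\displaystyle}

\title{A short proof of the metastability of nonlinear ergodic averages in CAT$(\kappa)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Leu\c{s}tean and Nicolae which provides an
explicit uniform rate of metastability for the Halpern iteration in CAT$(\kappa)$ spaces, $\kappa>0$.
The iterates are compared with one later iterate, chosen to almost minimize the distance to the starting
point. The proof uses no Browder-type approximants, fixed points, projections or completeness. It recovers
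the original bound exactly, and it lowers the number of function iterations in that bound from order
$\eps^{-4}$ to order $\eps^{-2}$.

\medskip
\noindent{\em MSC:} 47H25, 47J25, 47H09, 03F10.

\medskip
\noindent{\em Keywords:} Halpern iteration, CAT$(\kappa)$ spaces, rates of metastability,
asymptotic regularity, nonlinear ergodic averages.
\end{abstract}

\section{Introduction}

This paper is concerned with a quantitative nonlinear form of von Neumann's mean ergodic theorem.
Ergodic averages need not have a computable rate of convergence \cite{AGT10}, so one looks instead for a
bound in the following equivalent form of the Cauchy property, which Tao \cite{Tao08} calls
{\em metastability}: for all $\eps>0$ and $g:\N\to\N$ there is $N\in\N$ such that
\begin{equation}\label{meta}
d(x_m,x_n)\le\eps\qquad\text{for all } m,n\in[N,N+g(N)].
\end{equation}
A bound on $N$ in terms of $\eps$ and $g$ is a {\em rate of metastability}. Finding such rates is one
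of the aims of proof mining \cite{Koh08}.

The nonlinear averages in question go back to Halpern \cite{Hal67}. For a nonexpansive self-mapping $T$
of a convex set $C$, a point $u\in C$ and a sequence $(\lambda_n)_{n\ge1}$ in $[0,1]$, they are
\begin{equation}\label{halpern}
x_0=u,\qquad x_{n+1}=\lambda_{n+1}u+(1-\lambda_{n+1})Tx_n .
\end{equation}
Linear $T$ and $\lambda_n=1/(n+1)$ give the Ces\`aro means. Wittmann \cite{Wit92} showed that, for a
bounded closed convex subset $C$ of a Hilbert space, $(x_n)$ converges to the fixed point nearest to $u$
provided that
\begin{equation}\label{wittmann}
\lambda_n\to0,\qquad \sum_{n}|\lambda_{n+1}-\lambda_n|<\infty,\qquad \sum_n\lambda_n=\infty .
\end{equation}
Saejung \cite{Sae10} carried this over to CAT$(0)$ spaces, and Pi\c{a}tek \cite{Pia11} to CAT$(\kappa)$
spaces with $\kappa>0$. Rates of metastability in these three settings are due, respectively, to Kohlenbach
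\cite{Koh11}, to Kohlenbach and Leu\c{s}tean \cite{KL12}, and to Leu\c{s}tean and Nicolae \cite{LN16}.

The existing proofs compare $(x_n)$ with an auxiliary point, found in one of two ways. In
\cite{KL12,LN16} it lies on Browder's curve $z_t=tu+(1-t)Tz_t$. One has to construct this curve, prove
that it is metastable, and relate two of its points to the iteration; in positive curvature this takes a
long series of trigonometric estimates. Dumitru and Leu\c{s}tean \cite{DL26} have recently used the same
scheme for a more general iteration in Hilbert spaces. The second way, introduced by Kohlenbach
\cite{Koh11} and developed by Ferreira, Leu\c{s}tean and Pinto \cite{FLP19} and, in CAT$(0)$ spaces, by
Dinis and Pinto \cite{DP23}, takes an approximate projection of $u$ onto the approximate fixed points of
$T$. A convexity argument then turns its near minimality into a variational inequality. In CAT$(1)$ spaces,
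Kimura and Sat\^o \cite{KS13} use the exact projection and $\Delta$-convergence to obtain a qualitative
result for strongly quasinonexpansive mappings.

{\em We prove the theorem of Leu\c{s}tean and Nicolae by taking the auxiliary point on the sequence
$(x_n)$ itself.}

The idea is easiest to see in a Hilbert space, where every $z$ satisfies
\[
\|x_{n+1}-z\|^2\le(1-\lambda_{n+1})\|Tx_n-z\|^2+\lambda_{n+1}\big(\|u-z\|^2-\|u-x_{n+1}\|^2\big).
\]
This forces $x_n$ towards $z$ over a long range of indices, as soon as $z$ is almost fixed by $T$ and is
not much farther from $u$ than the iterates are. Since $\|x_k-Tx_k\|\to0$, a late iterate $z=x_k$ with
$\|u-x_k\|$ close to $\liminf_n\|u-x_n\|$ has both properties. On the sphere the corresponding inequality
takes one line to prove, and the choice of $k$ is made quantitative by the pigeonhole principle.

Near minimization of the distance to $u$ is taken from \cite{Koh11}, and the difference of squared
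distances above appears, with $z=z_t$, in \cite{Sae10,KL12}. What we have not seen before is to minimize
over a tail of the iteration and to use the minimality directly. This removes both Browder's curve and
the variational inequality. The auxiliary lemmas are variants of known ones, credited where they occur,
and all of them are proved here.

\medskip
{\em Throughout, $\kappa>0$, $\N=\{0,1,2,\dots\}$ and $\Z_+=\N\setminus\{0\}$.}

\section{CAT$(\kappa)$ spaces}

We recall the few facts that we need; see \cite{BH99}. The unit sphere $\mathbb S^2\subseteq\mathbb R^3$
carries the metric given by $\cos d(x,y)=\langle x,y\rangle$, and its closed balls of radius less than
$\pi/2$ are convex. A metric space $X$ is {\em CAT$(1)$} if points at distance less than $\pi$ are joined
by geodesics and every geodesic triangle of perimeter less than $2\pi$ has the following property: the
distance between two of its points is at most the distance between the corresponding points of a
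{\em comparison triangle}, that is, a triangle in $\mathbb S^2$ with the same side lengths. The space
$(X,d)$ is {\em CAT$(\kappa)$} if $(X,\sqrt\kappa\,d)$ is CAT$(1)$.

Put $D_\kappa=\pi/\sqrt\kappa$. In a CAT$(\kappa)$ space, two points $u,y$ at distance less than
$D_\kappa$ are joined by a unique geodesic segment. Its point at distance $(1-\lambda)d(u,y)$ from $u$ is
written $\lambda u+(1-\lambda)y$, which gives a meaning to \eqref{halpern}. A set is {\em convex} if it
contains the segments joining its points.

\section{Main results}

From now on, $X$ is a CAT$(\kappa)$ space, $C\subseteq X$ is convex with diameter at most $M$, where
$0<M<D_\kappa/2$, the mapping $T:C\to C$ is nonexpansive, $u\in C$, and $(x_n)$ is given by
\eqref{halpern}. The qualitative result is the following.

\begin{theorem}[Pi\c{a}tek \cite{Pia11}]\label{thm-piatek}
If $X$ is complete, $C$ is closed and \eqref{wittmann} holds, then $(x_n)$ converges to a fixed point of
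$T$, which is the unique fixed point nearest to $u$.
\end{theorem}

We shall obtain it in Section~\ref{sec-piatek} as a by-product. The quantitative results do not require
$X$ to be complete or $C$ to be closed. As in \cite{LN16}, we assume that \eqref{wittmann} is witnessed by
functions $\alpha,\gamma:(0,\infty)\to\Z_+$ and $\theta:\Z_+\to\Z_+$: for all $L>0$ and $n\in\Z_+$,
\begin{equation}\tag{$*$}
\sup_{i\ge\alpha(L)}\lambda_{i+1}\le L,\qquad
\sum_{i>\gamma(L)}|\lambda_{i+1}-\lambda_i|\le L,\qquad
\sum_{i=1}^{\theta(n)}\lambda_{i+1}\ge n .
\end{equation}
For $p\in\N$ and $t,L>0$, define
\begin{gather*}
R=M\sqrt\kappa,\qquad c=\cos R,\qquad H=\sin^2\frac R2,\qquad \ell(t)=\max\{\lceil\ln t\rceil,1\},\\
\tau(p,t)=\theta\big(\lceil 1/c\rceil(p+\ell(t))\big),\qquad
\Phi(L)=\max\{\tau(\gamma(L),1/L),\ \alpha(2L)\}.
\end{gather*}
As $\lambda_i\le1$, we have $\theta(n)\ge n$, and so $\tau(p,t)>p$. The first step is the rate of
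asymptotic regularity of \cite[Proposition 3.2]{LN16}.

\begin{proposition}\label{prop-asreg}
For all $L>0$ and $n\ge\Phi(L)$, we have $d(x_n,Tx_n)\le4ML$.
\end{proposition}
\begin{proof}
See Section~\ref{sec-asreg}.
\end{proof}

Now fix $\eps>0$ and $g:\N\to\N$, and put
\[
\sigma=\sin^2\frac{\eps\sqrt\kappa}4 .
\]
We assume that $\sigma\ne0$, as the formulas of \cite{LN16} do. This is automatic if $\eps<M$, while for
$\eps\ge M$ every $N$ satisfies \eqref{meta}. For $p\in\Z_+$, let
\[
\Theta(p)=\tau(p-1,3H/\sigma)+1,\qquad W(p)=\Theta(p)+g(\Theta(p))-p\ \ge 1 .
\]

\begin{theorem}\label{thm-main}
Let $p_0\in\Z_+$ and, for $j\in\N$, let
\begin{equation}\label{step}
p_{j+1}=\Phi(L_{j+1}),\qquad\text{where}\quad 0<L_{j+1}\le\frac{\sigma}{6R^2W(p_j)} .
\end{equation}
Then $N=\Theta(p_j)$ satisfies \eqref{meta} for some $j\le 6H/(c\sigma)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec-main}.
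\end{proof}

With $p_0=1$ and equality in \eqref{step}, the number $\max\{\Theta(p_j):j\le6H/(c\sigma)\}$ is an explicit
rate of metastability which depends only on $\eps,g,\kappa,M,\alpha,\gamma,\theta$. Another choice of
$(p_j)$ gives the main theorem of \cite{LN16}, with its original constants.

\begin{theorem}[Leu\c{s}tean and Nicolae {\cite[Theorem 3.4]{LN16}}]\label{thm-LN}
In the notation of Table~\ref{table}, there is an integer $K$ with $k_0\le K\le F^B(k_0)$ such that
$N=\Theta(P_K)$ satisfies \eqref{meta} and $N\le\Sigma$.
\end{theorem}
\begin{proof}
See Section~\ref{sec-LN}.
\end{proof}

\begin{table}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{gather*}
\eps_0=\frac{c\sigma}{36},\qquad k_0=\left\lceil\frac1{\eps_0}\right\rceil,\qquad
B=\left\lceil\frac{R\tan R}{1-\cos\eps_0}\right\rceil,\\
P_i=\Phi\left(\frac{c^2\sigma}{24R(i+1)}\right),\qquad
F(i)=\max\left\{\left\lceil\frac{3R\,W(P_i)}{\sigma}\right\rceil,i\right\}+k_0,\\
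\Gamma=\max\{P_i:k_0\le i\le F^B(k_0)\},\qquad \theta^+(n)=\max_{1\le i\le n}\theta(i),\\
\ell'=\ell\left(\frac{3\sin^2(R/4)}{\sigma}\right),\qquad
\Sigma=\theta^+\big(\lceil1/c\rceil(\Gamma-1+\ell')\big)+1 .
\end{gather*}
\end{minipage}}
\caption{The constants of \cite{LN16}.}\label{table}
\end{table}

To compare with \cite[Table 1]{LN16}, note that $P_i$, $\Theta(P_i)$, $\sigma/(3W(P_i))$ and $\ell'$ are
denoted there by $\chi_i^*(\sigma/3)$, $\Theta_i(\sigma)$, $\Delta_i^*(\sigma,g)$ and $\max\{S,1\}$. Also
$F(i+k_0)=\widetilde{f^*}(i)+k_0$, whence $F^B(k_0)=\widetilde{f^*}{}^{B}(0)+k_0$.

Our proof of Theorem~\ref{thm-LN} works with any integer greater than $6H/(c\sigma)$ in place of $B$.
For $\eps\le M$ we have $6H/(c\sigma)\le24M^2/(c\,\eps^2)$, whereas $B$ has order $\eps^{-4}$.

\section{Two technical lemmas}

Multiplying $d$, $M$ and $\eps$ by $\sqrt\kappa$ changes neither $R$ nor $\sigma$. {\em We therefore assume
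in all proofs that $\kappa=1$ and $M=R<\pi/2$.} Put
\[
h(x,y)=\sin^2\frac{d(x,y)}2 .
\]
On $C$ we have $0\le h\le H$. On the sphere, $2h(x,y)=1-\langle x,y\rangle$.

The first lemma contains all the geometry of the paper. Part (i) is a weak form of an inequality of
Pi\c{a}tek \cite{Pia11}, and part (ii) corresponds to a degenerate case of \cite[Proposition 4.5]{LN16}.

\begin{lemma}\label{lem-geom}
Let $y,z\in C$, $\lambda\in[0,1]$, $y'=\lambda u+(1-\lambda)y$ and $z'=\lambda u+(1-\lambda)z$.
\begin{enumerate}
\item[(i)] $d(y',z')\le(1-c\lambda)\,d(y,z)$.
\item[(ii)] If $\rho\ge0$ and $h(u,z)\le h(u,y')+\rho$, then $h(y',z)\le(1-c\lambda)\,h(y,z)+2\lambda\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a comparison triangle for $u,y,z$ does not decrease $d(y',z')$ or $d(y',z)$, and it preserves
the other distances in the statement. So we may assume that the triangle lies in $\mathbb S^2$. Since
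$\cos\ge c$ on $[0,R]$,
\begin{equation}\label{sine}
\sin((1-\lambda)r)\le\sin r-c\lambda r\le(1-c\lambda)\sin r\qquad(0\le r\le R).
\end{equation}

(i) In polar coordinates centred at $u$, the spherical metric is $dr^2+\sin^2r\,d\varphi^2$. By
\eqref{sine} and $1-\lambda\le1-c\lambda$, the map $(r,\varphi)\mapsto((1-\lambda)r,\varphi)$ multiplies
lengths of curves in the ball $r\le R$ by at most $1-c\lambda$. This ball contains the segment from $y$ to
$z$, whose image joins $y'$ to $z'$.

(ii) Let $r=d(u,y)$. As vectors of $\mathbb R^3$, $y'=au+by$, where
\[
0\le a=\frac{\sin(\lambda r)}{\sin r}\le2\lambda,\qquad
0\le b=\frac{\sin((1-\lambda)r)}{\sin r}\le1-c\lambda
\]
(take $a=\lambda$ and $b=1-\lambda$ if $r=0$). The hypothesis says that $\langle u,y'-z\rangle\le2\rho$,
and $\langle y,y'-z\rangle\le1-\langle y,z\rangle=2h(y,z)$. Hence
\[
2h(y',z)=\langle y',y'-z\rangle=a\langle u,y'-z\rangle+b\langle y,y'-z\rangle
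\le2a\rho+2b\,h(y,z).\qedhere
\]
\end{proof}

The second lemma is the usual estimate for recurrences of this type; compare \cite{Xu02} and
\cite[Lemma 5.2]{KL12}.

\begin{lemma}\label{lem-rec}
Let $p\in\N$, and let $a,s_n,e_n\ge0$ satisfy
\[
s_n\le(1-c\lambda_{n+1})s_{n-1}+c\lambda_{n+1}a+e_n\qquad\text{for all } n>p.
\]
Then $s_n\le s_p/t+a+\sum_{i=p+1}^ne_i$ for all $t>0$ and $n\ge\tau(p,t)$.
\end{lemma}
\begin{proof}
By induction, $s_n-a\le s_p\prod_{i=p+1}^n(1-c\lambda_{i+1})+\sum_{i=p+1}^ne_i$ for $n\ge p$. If
$n\ge\tau(p,t)$, then $(*)$ gives $c\sum_{i=1}^n\lambda_{i+1}\ge p+\ell(t)$, so
$c\sum_{i=p+1}^n\lambda_{i+1}\ge\ln t$. As $1-x\le\exp(-x)$, the product is at most $1/t$.
\end{proof}

\section{Effective rates of asymptotic regularity}\label{sec-asreg}

We prove Proposition~\ref{prop-asreg} by the standard argument, as in \cite{LN16}. For $n\ge1$, the point
$\lambda_{n+1}u+(1-\lambda_{n+1})Tx_{n-1}$ is within $R|\lambda_{n+1}-\lambda_n|$ of $x_n$, because both
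lie on the segment from $u$ to $Tx_{n-1}$. Comparing it with $x_{n+1}$ by Lemma~\ref{lem-geom}(i), we get
\[
d(x_{n+1},x_n)\le(1-c\lambda_{n+1})\,d(x_n,x_{n-1})+R|\lambda_{n+1}-\lambda_n| .
\]
Let $n\ge\Phi(L)$. Lemma~\ref{lem-rec}, with $s_n=d(x_{n+1},x_n)$, $p=\gamma(L)$, $a=0$ and $t=1/L$, yields
$d(x_{n+1},x_n)\le2RL$. Since $n\ge\alpha(2L)$, also $d(x_{n+1},Tx_n)\le R\lambda_{n+1}\le2RL$. Thus
$d(x_n,Tx_n)\le4RL$. \qed

\section{Effective rates of metastability}

The following estimate expresses the idea described in the introduction.

\begin{lemma}\label{lem-key}
Let $z\in C$, $p\in\Z_+$ and $\rho\ge0$ be such that $h(u,z)\le h(u,x_n)+\rho$ for all $n\ge p$. Then, for
all $t>0$ and $n>\tau(p-1,t)$,
\[
h(x_n,z)\le\frac Ht+\frac{2\rho}c+(n-p)\,\frac R2\,d(z,Tz).
\]
\end{lemma}
\begin{proof}
Put $e=\frac R2d(z,Tz)$. On $[0,R]$ the function $\sin^2(r/2)$ is increasing and $R/2$-Lipschitz, so
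$h(Tx_n,z)\le h(Tx_n,Tz)+e\le h(x_n,z)+e$. Lemma~\ref{lem-geom}(ii) with $y=Tx_n$ now gives
\[
h(x_{n+1},z)\le(1-c\lambda_{n+1})\,h(x_n,z)+2\lambda_{n+1}\rho+e\qquad\text{for all } n\ge p.
\]
Apply Lemma~\ref{lem-rec} with $s_n=h(x_{n+1},z)$, $a=2\rho/c$, $e_n=e$, and $p-1$ in place of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-main}

Let $\rho=c\sigma/6$ and
\[
r_j=\inf_{n\ge p_j}h(u,x_n).
\]
All the $r_j$ lie in $[0,H]$, so $r_{j+1}<r_j+\rho$ for some $j\le H/\rho=6H/(c\sigma)$. Choose
$k\ge p_{j+1}$ with $h(u,x_k)<r_j+\rho$, and put $z=x_k$. Then $h(u,z)\le h(u,x_n)+\rho$ for all
$n\ge p_j$, and $d(z,Tz)\le4RL_{j+1}$ by Proposition~\ref{prop-asreg}.

Let $N=\Theta(p_j)$ and $n\in[N,N+g(N)]$, so that $n-p_j\le W(p_j)$. By Lemma~\ref{lem-key} with
$t=3H/\sigma$, and by \eqref{step},
\[
h(x_n,z)\le\frac\sigma3+\frac\sigma3+2R^2L_{j+1}W(p_j)\le\sigma=\sin^2\frac\eps4 .
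\]
Hence $d(x_n,z)\le\eps/2$ (trivially so if $\eps\ge\pi$), and \eqref{meta} follows from the triangle
inequality. \qed

\subsection{Proof of Theorem \ref{thm-LN}}\label{sec-LN}

It only remains to check constants. Let
\[
K_j=F^j(k_0),\qquad L_j=\frac{c^2\sigma}{24R(K_j+1)},\qquad p_j=\Phi(L_j)=P_{K_j}.
\]
The sequence $(K_j)$ is increasing and $K_{j+1}\ge3R\,W(p_j)/\sigma$. So
$L_{j+1}\le c^2\sigma^2/(72R^2W(p_j))$, which implies \eqref{step}. By Theorem~\ref{thm-main},
$N=\Theta(p_j)$ satisfies \eqref{meta} for some $j\le6H/(c\sigma)$. Since $R\tan R>H$ and
$1-\cos\eps_0\le\eps_0$, we have $B>H/\eps_0\ge j$. Thus $K=K_j$ and $K_{j+1}$ both lie in
$[k_0,F^B(k_0)]$, and $p_j,p_{j+1}\le\Gamma$.

Write $\ell''=\ell(3H/\sigma)$, so that $N=\theta\big(\lceil1/c\rceil(p_j-1+\ell'')\big)+1$. To get
$N\le\Sigma$ it suffices to show that $p_j+\ell''\le\Gamma+\ell'$. This is clear if $\ell''\le\ell'$.

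The case $\ell''>\ell'$ arises only because $\ell'$ contains $R/4$ rather than $R/2$. This appears to be a
misprint in \cite{LN16}, but the bound holds as printed. Indeed, in this case $\ell''\ge2$, so
$\sigma<3H<R^2$. If $p_{j+1}\le p_j+1$, then $\lambda_{i+1}\le2L_{j+1}$ for all $i>p_j$, and $(*)$ and
\eqref{step} give the contradiction
\[
p_j+1\le\sum_{i=1}^{N-1}\lambda_{i+1}\le p_j+2L_{j+1}W(p_j)\le p_j+\frac{\sigma}{3R^2}<p_j+1 .
\]
So $p_j+2\le p_{j+1}\le\Gamma$. Finally, $\ell''\le\ell'+2$ because $H\le4\sin^2(R/4)$. \qed

\subsection{Proof of Theorem \ref{thm-piatek}}\label{sec-piatek}

By \eqref{wittmann}, functions satisfying $(*)$ exist. Theorem~\ref{thm-main} shows that $(x_n)$ is Cauchy,
and its limit $x\in C$ is a fixed point by Proposition~\ref{prop-asreg}. Let $z$ be any fixed point with
$d(u,z)\le d(u,x)$. For each $\rho>0$, the hypothesis of Lemma~\ref{lem-key} holds for large $p$. Letting
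$n\to\infty$ and then $t\to\infty$, we get $h(x,z)\le2\rho/c$. Hence $z=x$. \qed

\end{document}
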